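\documentclass[11pt, reqno]{amsart}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}
\title[A short proof of $n^2\log n$ mixing for Kac's walk]
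{A short proof of $n^2\log n$ mixing for Kac's walk on $\SO(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kac's walk on $\SO(n)$ repeatedly rotates a random coordinate plane through a
uniform angle. Pillai and Smith proved that its total-variation mixing time is
$O(n^2\log n)$.

We give a short, self-contained proof of their theorem, with the explicit bound
$\lceil n^2\log(80n^{7/2})\rceil$ for every $n\ge2$. The proof computes the second
moment of a product of random projections and then integrates by parts once in the
angles. It needs no coupling, concentration inequality, spectral gap or Gaussian
approximation.
\end{abstract}
\maketitle

\section{Introduction}

Random rotations of coordinate planes were Kac's model for collisions in a gas
\cite{Kac56}. Hastings \cite{Has70} proposed multiplying such rotations to sample
an orthogonal matrix, and the same products now serve as fast substitutes for Haar
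matrices in dimension reduction \cite{JPSSS22}. The basic question is how many
rotations it takes for the product to be close to uniform.

Let $n\ge2$ and $N=\binom n2=\dim\SO(n)$. Number the coordinate planes
$1,\dots,N$, and write $R(i,\theta)$ for the rotation of plane $i$ through the
angle $\theta$. Kac's walk is the Markov chain
\begin{equation}\label{eq:walk}
X_t=R_tX_{t-1},\qquad R_t=R(i_t,\theta_t),
\end{equation}
where the planes $i_t\in\{1,\dots,N\}$ and the angles
$\theta_t\in\mathbb R/2\pi\mathbb Z$ are all uniform and independent. Write $K$
for its kernel, $\mu$ for the Haar probability measure, and
\[
d(m)=\sup_{x\in\SO(n)}\norm{K^m(x,\cdot)-\mu}_{\TV},
\qquad
\tau_{\mix}=\inf\{m:d(m)\le 1/4\}.
\]
Pillai and Smith \cite[Theorem~1]{PS26} showed that $\tau_{\mix}=O(n^2\log n)$.
We give an elementary proof of their theorem, in the following explicit form.

\begin{theorem}\label{thm:main}
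For all $n\ge2$ and $m\ge1$,
\begin{equation}\label{eq:main}
d(m)\le 20\,n^{7/2}\Bigl(1-\frac1N\Bigr)^{m/2}.
\end{equation}
In particular, $\tau_{\mix}\le\lceil n^2\log(80n^{7/2})\rceil=O(n^2\log n)$.
\end{theorem}

Before time $N$ the walk lives on a Haar-null set, so $\tau_{\mix}\ge N$. A recent
preprint of Jiang \cite{Jia26} obtains the matching upper bound $O(n^2)$ by a much
longer argument. Our aim is simplicity, and we do not remove the logarithm.

\subsection{Our contribution and its connection to random projections}

The proof in \cite{PS26} has two stages. Oliveira's Wasserstein contraction
\cite{Oli09} first brings two copies of the walk close together. A second block of
steps then makes them meet. That stage uses the matrix Freedman inequality, a
second-order expansion of the endpoint in logarithmic coordinates, a Gaussian
approximation in total variation, and Baker--Campbell--Hausdorff estimates.

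We instead compare the walk with Haar measure directly, by showing that its law is
almost invariant under \emph{every} right translation. For this we need a vector
field on the torus of angles that moves the endpoint $X_m$ in a prescribed
direction and has small divergence. The usual choice in Malliavin calculus involves
the inverse of a covariance matrix, whose derivatives are hard to estimate well.

We build the field greedily. Each angle in turn supplies as much of the remaining
displacement as it can. This field has divergence zero, and the displacement that
it fails to supply is described by a product $Q_m$ of $m$ random projections. The
second moment of $Q_m$ is exactly $N(1-1/N)^m$. The observation that makes the
proof short is that $Q_m$ is a trigonometric polynomial of degree at most four in
each angle, however large $m$ is. Its derivatives are therefore exponentially small
as well, so the missing displacement can be restored at an exponentially small
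cost in divergence.

The tools are Pythagoras' theorem, Parseval's identity, the Neumann series and
integration by parts on a circle. No result from the papers cited here is used in
the proof.

\subsection{Related Work}

The spectral gap of the walk was computed in \cite{CCL03,Mas03}, but it does not by
itself control the walk from a deterministic start. In total variation, the bound
$e^{O(n^2)}$ of Diaconis and Saloff-Coste \cite{DSC00} was improved to a polynomial
by Jiang \cite{Jia17}, and then to $O(n^4\log n)$ and $O(n^2\log n)$ by Pillai and
Smith \cite{PS18,PS26}. Oliveira \cite{Oli09} had earlier reached $O(n^2\log n)$ in
Wasserstein distance. Jiang's $O(n^2)$ bound \cite{Jia26} combines the spectral
gap, scalar and matrix-valued resolvent estimates, a Wasserstein coupling and a
separate transfer to total variation. Liu \cite{Liu26} also announced an $O(n^2)$
bound; according to \cite{Jia26}, that preprint was withdrawn.

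Several of our ideas come from earlier work. The transported directions $v_t$ below
and their conditional isotropy are, up to time reversal, those of \cite{PS26}. The
greedy rule is the linearization of Oliveira's coupling, and $\sqrt{1-1/N}$ is his
contraction rate \cite[Lemma~1]{Oli09}. The same rule is a randomized Kaczmarz
iteration, and our second-moment calculation is the one used for that algorithm by
Strohmer and Vershynin \cite{SV09}. Varying the noise so as to leave only a small
residual is the strategy of Hairer and Mattingly \cite{HM06}.

Integration by parts in the noise, and its localization by a cutoff, are standard in
Malliavin calculus; see \cite{Bis81,BC14}. For Kac's walk, localized integration by
parts appears in both \cite{Jia26} and \cite{Liu26}, and the latter also aims at a
direct comparison with Haar measure. The coupling in \cite{Jia26} uses a field
that, like the greedy one, is divergence-free because no component depends on its
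own angle. Both papers work with inverses or resolvents of the covariance matrix. To
our knowledge, the new step here is to invert $I-Q_m$ instead and to control its
derivatives through the degree bound.

\section{Notation and Geometry}
\label{sec:notation}

\subsection{Basic Notation}
Fix $m\ge1$, and put
\[
\rho=\sqrt{1-1/N},\qquad \partial_t=\partial/\partial\theta_t\quad(1\le t\le m).
\]
The walk started at $x$ is the right translate by $x$ of the walk started at the
identity. Since $\mu$ is right-invariant, we may take $X_0=\Id$, and we do so
throughout. Writing $\mu(f)=\int f\,\dd\mu$, the regularity of Borel measures gives
\begin{equation}\label{eq:tv}
d(m)=\sup\bigl\{\abs{\E f(X_m)-\mu(f)}\;:\;f\colon\SO(n)\to[0,1]
\text{ smooth}\bigr\}.
\end{equation}

\subsection{Geometry}
Give the space $\so(n)$ of skew-symmetric matrices the inner product
$\ip uv=\frac12\Tr(u^\top v)$, with norm $\abs{\cdot}$. If plane $i$ has
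coordinates $k<\ell$, let $a_i=E_{k\ell}-E_{\ell k}$, where the $E_{k\ell}$ are the
matrix units. Then $a_1,\dots,a_N$ is an orthonormal basis and
$R(i,\theta)=e^{\theta a_i}$. For $g\in\SO(n)$, the operator $\Ad(g)u=gug^\top$ on
$\so(n)$ is orthogonal. Its entries in the basis $(a_i)$ are quadratic polynomials
in the entries of $g$.

For operators on $\so(n)$, we write $I$ for the identity, $\norm{\cdot}_{\op}$ for
the operator norm, and $\norm{A}_{\HS}^2=\sum_i\abs{Aa_i}^2$. We write $u\otimes v$
for the operator $h\mapsto\ip vh\,u$.

Every $g\in\SO(n)$ is a product of rotations in at most $n/2$ mutually orthogonal
planes, through angles in $[-\pi,\pi]$. Hence
\begin{equation}\label{eq:diam}
g=e^h\quad\text{for some $h\in\so(n)$ with }\abs h\le\pi\sqrt{n/2}.
\end{equation}
Finally, for smooth $f$ on $\SO(n)$, let
$D_hf(x)=\frac{\dd}{\dd s}f(xe^{sh})\big|_{s=0}$. This is linear in $h$.

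\section{The linearization and its residual}
\label{sec:linearization}

\begin{definition}[Transported directions and residual]\label{def:residual}
Let $Q_0=I$, and for $1\le t\le m$ let
\[
v_t=\Ad(X_{t-1})^{-1}a_{i_t},\qquad
Q_t=(I-v_t\otimes v_t)\,Q_{t-1},\qquad
b_t=Q_{t-1}^\top v_t.
\]
\end{definition}

Since $\abs{v_t}=1$, the vector $Q_th$ is what remains of $h$ after its components
along $v_1,\dots,v_t$ are removed in succession. The component removed at step $t$
is $\ip{b_t}{h}v_t$.

\begin{lemma}\label{lem:linear}
The vector $b_t$ does not depend on $\theta_t$. Moreover, for smooth $f$,
\begin{equation}\label{eq:linear}
\partial_t\bigl[f(X_m)\bigr]=D_{v_t}f(X_m),
\qquad\text{and}\qquad
\sum_{t=1}^m v_t\otimes b_t=I-Q_m.
\end{equation}
\end{lemma}

\begin{proof}
Both $v_t$ and $Q_{t-1}$ are determined by $i_t$ and the first $t-1$ updates, which
gives the first claim. Since $\partial_tR_t=R_ta_{i_t}$,
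\[
\partial_tX_m=R_m\cdots R_t\,a_{i_t}X_{t-1}=X_mv_t,
\]
and the first identity follows by the chain rule. For the second, sum
$Q_{t-1}-Q_t=v_t\otimes b_t$ over $t$.
\end{proof}

\section{Proof sketch}

By Lemma~\ref{lem:linear}, the field on the angles with components $\ip{b_t}{h}$ is
divergence-free and moves $X_m$ in the direction $(I-Q_m)h$. To move in the
direction $h$, we replace $h$ by $(I-Q_m)^{-1}h$. All of the resulting divergence
comes from derivatives of $Q_m$. Section~\ref{sec:decay} shows that $Q_m$ and these
derivatives are small. Section~\ref{sec:ibp} cuts off the inverse where $Q_m$ is
large and integrates by parts. Section~\ref{sec:proof-main} integrates the
resulting estimate along the curves $e^{sh}$ and averages over the group.

\section{Decay of the residual}
\label{sec:decay}

\begin{proposition}\label{prop:decay}
For $1\le t\le m$,
\[
\E\abs{b_t}^2=\rho^{2(t-1)},\qquad
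\E\norm{Q_m}_{\HS}^2=N\rho^{2m},\qquad
\E\norm{\partial_tQ_m}_{\HS}^2\le16N\rho^{2m}.
\]
\end{proposition}

\begin{proof}
Pythagoras' theorem gives $\abs{Q_th}^2=\abs{Q_{t-1}h}^2-\ip{b_t}{h}^2$. Summing
over $h=a_1,\dots,a_N$,
\[
\norm{Q_t}_{\HS}^2=\norm{Q_{t-1}}_{\HS}^2-\abs{b_t}^2.
\]
Given the first $t-1$ updates, $Q_{t-1}$ is fixed and $v_t$ is a uniformly chosen
member of the orthonormal basis $(\Ad(X_{t-1})^{-1}a_i)_{i\le N}$. Therefore
\[
\E\abs{b_t}^2=\E\abs{Q_{t-1}^\top v_t}^2=\frac1N\,\E\norm{Q_{t-1}}_{\HS}^2.
\]
Since $\norm{Q_0}_{\HS}^2=N$, the two equalities follow by induction.

For the derivative, let $P_t=I-a_{i_t}\otimes a_{i_t}$, which involves no angle.
We have $I-v_t\otimes v_t=\Ad(X_{t-1})^{-1}P_t\,\Ad(X_{t-1})$, so
$\Ad(X_t)Q_t=\Ad(R_t)P_t\,\Ad(X_{t-1})Q_{t-1}$. Iterating,
\begin{equation}\label{eq:product}
Q_m=\Ad(X_m)^\top\,\Ad(R_m)P_m\cdots\Ad(R_1)P_1.
\end{equation}
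Only the factors $\Ad(X_m)^\top$ and $\Ad(R_t)$ depend on $\theta_t$. The entries
of $X_m$ and $R_t$ are affine in $(\cos\theta_t,\sin\theta_t)$, and $\Ad$ is
quadratic. So, with all other variables fixed, each entry $q$ of $Q_m$ is a
trigonometric polynomial of degree at most $4$ in $\theta_t$. By Parseval's
identity,
\[
\int_0^{2\pi}(\partial_tq)^2\,\dd\theta_t\le16\int_0^{2\pi}q^2\,\dd\theta_t.
\]
Summing over the entries and averaging over the other variables gives
$\E\norm{\partial_tQ_m}_{\HS}^2\le16\,\E\norm{Q_m}_{\HS}^2$.
\end{proof}

\section{Integration by parts in the angles}
\label{sec:ibp}

For an operator $A$ on $\so(n)$, define
\[
w(A)=\bigl(1-\norm{A}_{\HS}\bigr)_+^2,
\qquad
\Psi(A)=
\begin{cases}
w(A)(I-A)^{-1},&\norm A_{\HS}<1,\\
0,&\norm A_{\HS}\ge1.
\end{cases}
\]
In both cases $(I-A)\Psi(A)=w(A)I$.

\begin{lemma}[Truncated inverse]\label{lem:inverse}
For all $A,A'$, we have $\norm{\Psi(A)-\Psi(A')}_{\op}\le3\norm{A-A'}_{\HS}$.
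\end{lemma}

\begin{proof}
Let $s=(1-\norm A_{\HS})_+$. Let $S=s(I-A)^{-1}$ if $s>0$, and $S=0$ otherwise.
Then $\Psi(A)=sS$, and $\norm S_{\op}\le1$ by the Neumann series. Define $s'$ and
$S'$ from $A'$ in the same way. From $S(I-A)=sI$ and $(I-A')S'=s'I$ we get
$S(A-A')S'=s'S-sS'$, and so
\[
sS-s'S'=(s-s')(S+S')+S(A-A')S'.
\]
The claim follows because $\abs{s-s'}\le\norm{A-A'}_{\HS}$.
\end{proof}

\begin{proposition}\label{prop:ibp}
Let $W=w(Q_m)$. For every smooth $f\colon\SO(n)\to[0,1]$ and every $h\in\so(n)$,
\[
\bigl|\E[W\,D_hf(X_m)]\bigr|\le24N^{3/2}\rho^m\abs h.
\]
\end{proposition}

\begin{proof}
Set $u_t=\ip{b_t}{\Psi(Q_m)h}$. By \eqref{eq:linear}, we have
$\sum_tu_tv_t=(I-Q_m)\Psi(Q_m)h=Wh$, and hence
\begin{equation}\label{eq:lift}
W\,D_hf(X_m)=\sum_{t=1}^mu_t\,\partial_t\bigl[f(X_m)\bigr].
\end{equation}
Recall that $b_t$ does not depend on $\theta_t$. By Lemma~\ref{lem:inverse}, $u_t$
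is thus a periodic Lipschitz function of $\theta_t$, and almost everywhere
\[
\abs{\partial_tu_t}\le3\,\abs h\,\abs{b_t}\,\norm{\partial_tQ_m}_{\HS}.
\]
Take expectations in \eqref{eq:lift} and integrate the $t$th term by parts in the
uniform angle $\theta_t$. By periodicity there is no boundary term. The
Cauchy--Schwarz inequality and Proposition~\ref{prop:decay} now give
\[
\bigl|\E[W\,D_hf(X_m)]\bigr|
=\Bigl|\sum_{t=1}^m\E[f(X_m)\,\partial_tu_t]\Bigr|
\le3\abs h\sum_{t=1}^m\rho^{t-1}\cdot4\sqrt N\rho^m.
\]
To finish, note that $\sum_{t\ge1}\rho^{t-1}=(1+\rho)/(1-\rho^2)\le2N$.
\end{proof}

\begin{remark}
For $n\ge3$ the law of $X_m$ always has a singular part, since the same plane may
be chosen at every step. The weight $W$ discards such outcomes. Indeed, if
$v_1,\dots,v_m$ do not span $\so(n)$, then $Q_m$ fixes a unit vector, so $W=0$.
\end{remark}

\section{Proof of the main theorem}
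\label{sec:proof-main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\colon\SO(n)\to[0,1]$ be smooth. Given $g\in\SO(n)$, write $g=e^h$ as in
\eqref{eq:diam} and set $f_s(x)=f(xe^{sh})$. Then $\frac{\dd}{\dd s}f_s=D_hf_s$.
Applying Proposition~\ref{prop:ibp} to $f_s$, integrating over $s\in[0,1]$ and
using $N\le n^2/2$, we obtain
\[
\bigl|\E[Wf(X_m)]-\E[Wf(X_mg)]\bigr|
\le24N^{3/2}\rho^m\cdot\pi\sqrt{n/2}
\le6\pi n^{7/2}\rho^m.
\]
Now average over $g\sim\mu$. Since $\int f(xg)\,\mu(\dd g)=\mu(f)$ for every $x$,
\begin{equation}\label{eq:good}
\bigl|\E\bigl[W\,(f(X_m)-\mu(f))\bigr]\bigr|\le6\pi n^{7/2}\rho^m.
\end{equation}
On the other hand, $0\le1-W\le2\norm{Q_m}_{\HS}$, so Proposition~\ref{prop:decay}
gives
\begin{equation}\label{eq:bad}
\bigl|\E\bigl[(1-W)(f(X_m)-\mu(f))\bigr]\bigr|\le2\sqrt N\rho^m\le n^{7/2}\rho^m.
\end{equation}
Add \eqref{eq:good} and \eqref{eq:bad}. Since $6\pi+1<20$, \eqref{eq:tv} yields
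\eqref{eq:main}. Finally, $\rho^m\le e^{-m/(2N)}\le e^{-m/n^2}$, so $d(m)\le1/4$
once $m\ge n^2\log(80n^{7/2})$.
\end{proof}

\end{document}
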